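# Attainable Coherency Gain in MIMO Radar Localization: Exact Thresholds and a Universal Error Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cramér–Rao lower bound (CRLB) predicts that coherent processing in a MIMO radar with widely separated sensors improves localization accuracy by the ratio $q$ of carrier frequency to effective bandwidth. The bound ignores sidelobes, so it does not say when this gain can be realized. This paper determines the accuracy of the best estimator for large $q$, with sidelobes and phase errors included. With $M$ transmitters and $N$ receivers, the gain appears at a signal-to-noise ratio (SNR) of order $q^{4/(M+N-2)}$, and no placement of the sensors lowers this order. When the wavefronts are planar across the non-coherent error ellipse, the minimum mean square error (MMSE) is asymptotically a convex combination of the coherent and non-coherent CRLBs. The weight is a function of one explicit determinant. This function is the same for every layout, and is defined by a random lattice of dimension $M+N-2$. For $M+N\ge7$, after averaging over an arbitrarily small perturbation of the layout, the formula has vanishing relative error. It shows that the MMSE reaches the coherent CRLB only at a second threshold, of order $q^{8/(M+N-2)}$.

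## I. Introduction

### A. Background and Motivation

Phase-synchronized radar sensors spread around a target can measure its position to a fraction of a wavelength [2]. Godrich, Haimovich and Blum [1] quantified this through the CRLB. They found a *coherency gain* of order $f_c/\beta$ over non-coherent processing, where $f_c$ is the carrier frequency and $\beta$ the effective bandwidth. They also found a gain proportional to $MN$ in variance. They cautioned that the CRLB describes only small errors, and left open the effects of sidelobes, phase errors and low SNR. These effects decide whether the gain exists at all.

For a single delay, the carrier phase becomes usable at an SNR of about $(f_c/\beta)^2$ [3]. For distributed sensors, the sidelobe statistics of random layouts were derived in [4]. Ziv–Zakai bounds, evaluated numerically, display a threshold effect [5], [6], but they are lower bounds only. Phase errors have been analyzed through local bounds [7], [8].

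In satellite navigation, the corresponding problem is integer ambiguity resolution. For a given geometry, the linearized problem is a closest lattice point search [9], and the least mean square equivariant estimator is a weighted lattice sum [11]. A determinant called the ambiguity dilution of precision (ADOP) serves to approximate and bound the success rate [10]. The mixed-integer CRLB [12], [13] brings this approach to terrestrial networks. It is computed by Monte Carlo simulation, one geometry at a time.

To our knowledge, earlier work gives neither the order of the threshold SNR for a distributed system nor the asymptotic error of the optimal estimator. The obstacle is arithmetic. The sidelobes depend on Diophantine properties of the bearings, and so they vary erratically with the target position. We show that this variation has a limiting distribution that does not depend on the layout.

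### B. Main Contributions

Put $K=M+N-2$ and $q=f_c/\beta$. Under the assumptions of Section II we prove the following.

1. For every fixed layout, the MMSE is asymptotically the average of
$$(1-F_K(\nu))\,\mathrm{CRLB}_{\rm coherent}+F_K(\nu)\,\mathrm{CRLB}_{\text{non-coherent}}$$
over the target position. Here $\nu$ is explicit and $F_K$ depends only on $K$. A second universal function gives the best probability of attaining coherent accuracy, and the maximum likelihood estimator (MLE) achieves it (Theorem 3).

2. After a random perturbation of the layout, the formula stays exact when large errors are rare. The MMSE then has two thresholds, at SNRs of order $q^{4/K}$ and $q^{8/K}$ (Theorem 4).

3. The order of the first threshold is unchanged at short range, and it cannot be lowered by tuning the layout to the carrier (Theorem 5).

4. All results allow phase errors. A gain $g$ in root mean square error requires a phase accuracy of order $g^{-2/K}$ at each sensor.

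The lattice form of the linearized likelihood comes from [9], [11]. Describing fine-scale statistics by a random lattice is an idea from homogeneous dynamics; see, for example, [15]. Our main external tools are Yang's equidistribution theorem [16] and the non-divergence estimate of Kleinbock and Margulis [17].

Section II sets up the model. Section III treats a fixed layout, Section IV treats random and tuned layouts, and Section V concludes. The longer derivations are in the appendices.

Regarding notation, $|y|_J^2=y^TJy$. The symbols $\lesssim$ and $\asymp$ hide constants independent of $q$, and $c$ denotes a positive such constant. A lattice vector is *primitive* if it is not a proper multiple of another.

## II. System Model

Time is measured in units of $1/(2\pi\beta)$, and length in the distance light travels in that time. There are $n=M+N\ge5$ sensors in the plane, at known points $DP_1,\dots,DP_n$, where $D$ sets the scale of the system. The indices $k\le M$ are transmitters and the indices $\ell>M$ are receivers.

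The target is at $X=Dx$. The point $x$ has a fixed density $p$ that vanishes outside a compact set $\Omega$, and $\sqrt p$ is Lipschitz on $\mathbb R^2$. Write $d_i(X)=|X-DP_i|$ and $\tau_{\ell k}=d_k+d_\ell$.

As in [1], orthogonal waveforms separate the $MN$ paths. The observations are
$$r_{\ell k}(t)=\sqrt\gamma\,e^{-j(q\tau_{\ell k}(X)+\psi_k+\psi_\ell+\vartheta)}\,s_k(t-\tau_{\ell k}(X))+w_{\ell k}(t).\tag{1}$$
Here $\gamma$ is the SNR per path and the $w_{\ell k}$ are complex white Gaussian noises of unit density. The target phase $\vartheta$ is uniform, and $\psi_i\sim\mathcal N(0,\sigma^2)$ is the phase error of sensor $i$. These random quantities are independent, and $\gamma,\sigma$ are known. The coherent model of [1] has $\sigma=0$. The waveforms $s_k$ are fixed, with unit energy, zero mean frequency and three square-integrable derivatives.

Let $u_i=(x-P_i)/|x-P_i|=(\cos\phi_i,\sin\phi_i)^T$. A layout is *admissible* if:

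- no $P_i$ lies in $\Omega$, and the bearings $\phi_1,\dots,\phi_n$ are distinct at every $x\in\Omega$;
- the delays $\tau_{\ell k}$ determine $x$ within $\Omega$.

The first condition asks that the sensors be distinct and that $\Omega$ avoid finitely many half-lines. Both conditions survive small perturbations.

We let $q\to\infty$ with $M,N$ fixed. The other parameters may vary arbitrarily, subject to
$$q^\varepsilon\le\gamma\le q^{1/\varepsilon},\quad 1\le D\le q^{1/\varepsilon},\quad 0\le\sigma\le1,\quad g:=\frac{q}{\sqrt{1+2\gamma\sigma^2}}\to\infty\tag{2}$$
for some fixed $\varepsilon>0$. Except in Theorem 5, we also assume
$$D\ge q^{1+\varepsilon}/\sqrt\gamma.\tag{3}$$
This says that the wavefront curvature across the non-coherent error ellipse is below the thermal phase noise. The bearings still vary over the surveillance region.

Let $E$ be the $K\times n$ matrix that subtracts the entry of the first transmitter from those of the other transmitters, and does the same for the receivers. Put $U=E[u_1,\dots,u_n]^T$. One of the two groups has at least three sensors, and three points of a circle are not collinear. Hence two fixed rows of $U$ are independent whenever the bearings are distinct.

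The errors in the $K$ phase differences have covariance
$$\Sigma=\operatorname{diag}\big(\sigma_T^2(I_{M-1}+\mathbf 1\mathbf 1^T),\ \sigma_R^2(I_{N-1}+\mathbf 1\mathbf 1^T)\big),\tag{4}$$
where $\sigma_T^2=\sigma^2+1/(2\gamma N)$ and $\sigma_R^2=\sigma^2+1/(2\gamma M)$. Define
$$J_{\rm nc}=2\gamma\sum_{k,\ell}\|s_k'\|^2(u_k+u_\ell)(u_k+u_\ell)^T,\qquad J_{\rm c}=J_{\rm nc}+q^2U^T\Sigma^{-1}U,\tag{5}$$
with inverses $C_{\rm nc}$ and $C_{\rm c}$. For $\sigma=0$, these are the non-coherent and coherent CRLB matrices of [1]. Their eigenvalues are of order $1/\gamma$ and $1/(\gamma g^2)$, so $g$ is the gain that the CRLB promises.

We use the scales
$$\delta=\sqrt{\sigma^2+1/(2\gamma)},\qquad R=g\delta=q/\sqrt{2\gamma},\qquad \kappa=g^2\delta^K,\tag{6}$$
and the *ambiguity density*
$$\nu(x)=\frac{\sqrt{MN}\,\sigma_T^{M-1}\sigma_R^{N-1}}{(2\pi)^K}\sqrt{\frac{\det J_{\rm c}}{\det J_{\rm nc}}}\ \asymp\ \kappa.\tag{7}$$
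The number $\nu^{1/K}$ is the ADOP of this model.

Performance is measured by $\mathrm{MMSE}=\inf_{\hat X}\mathbb E|\hat X-X|^2$ and by
$$\mathcal P_b(\hat X)=\Pr\{|\hat X-X|_{J_{\rm c}(x)}\le b\}.$$
An estimator with error law $\mathcal N(0,C_{\rm c})$ has $\mathcal P_b=1-e^{-b^2/2}$. The MLE maximizes, over $D\Omega$, the likelihood averaged over $\vartheta$ and $\psi$.

## III. Localization MMSE

### A. The Ambiguity Lattice

Appendix A shows that, with high probability, the likelihood of a candidate position $X+\Delta$ is proportional to $(1+o(1))\mathcal L(\Delta)+O(e^{-c\log^4q})$, where
$$\mathcal L(\Delta)=\sum_{m\in\mathbb Z^K}\exp\Big\{-\tfrac12|\Delta-Y|^2_{J_{\rm nc}}-\tfrac12|qU\Delta-2\pi m-\eta|^2_{\Sigma^{-1}}\Big\}.\tag{8}$$
Given $x$, the vectors $Y\sim\mathcal N(0,C_{\rm nc})$ and $\eta\sim\mathcal N(0,\Sigma)$ are independent.

Choose a matrix $S$ with
$$S^TS=4\pi^2(\Sigma+q^2UC_{\rm nc}U^T)^{-1},\tag{9}$$
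and call $\Lambda_x=S\mathbb Z^K$ the *ambiguity lattice*. By Sylvester's determinant identity, its covolume is $1/\nu(x)$. Completing the square in (8) gives
$$\mathcal L(\Delta)=\sum_{v\in\Lambda_x}\exp\Big\{-\tfrac12|v-Z|^2-\tfrac12|\Delta-\Delta_0-Tv|^2_{J_{\rm c}}\Big\},\tag{10}$$
where $Z=S(qUY-\eta)/2\pi$, $\Delta_0=C_{\rm c}(J_{\rm nc}Y+qU^T\Sigma^{-1}\eta)$, and
$$T=2\pi q\,C_{\rm c}U^T\Sigma^{-1}S^{-1}=\frac q{2\pi}C_{\rm nc}(SU)^T,\qquad TT^T=C_{\rm nc}-C_{\rm c}.\tag{11}$$
The last identity is the matrix inversion lemma. Given $x$, the vectors $Z\sim\mathcal N(0,I_K)$ and $\Delta_0\sim\mathcal N(0,C_{\rm c})$ are uncorrelated, hence independent.

For a discrete subgroup $\Lambda\subset\mathbb R^K$, let $\mu_{\Lambda,Z}$ be the probability law on $\Lambda$ with weights proportional to $e^{-|v-Z|^2/2}$. Put
$$Q(\Lambda)=\mathbb E\operatorname{Cov}(\mu_{\Lambda,Z}),\qquad \Psi(\Lambda)=\mathbb E\max_v\mu_{\Lambda,Z}(v).$$
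The conditional law of $Z$ given $Z\bmod\Lambda$ is a reflected translate of $\mu_{\Lambda,Z}$. Thus $Q(\Lambda)$ is the error covariance of the best estimate of $Z$ from $Z\bmod\Lambda$. In particular, $0\preceq Q(\Lambda')\preceq Q(\Lambda)\preceq I$ when $\Lambda'\subset\Lambda$. Likewise $\Psi(\Lambda)$ is the best probability of recovering $Z$ exactly, which is the probability that $0$ is the point of $\Lambda$ nearest to $Z$.

**Proposition 1.** *Uniformly over compact sets of admissible layouts,*
$$\mathrm{MMSE}=(1+o(1))\,\mathbb E\operatorname{tr}\big[C_{\rm c}+TQ(\Lambda_x)T^T\big].\tag{12}$$
*With probability $1-o(1)$, the posterior law of $\Delta$ is within $o(1)$ in total variation of the law with density proportional to $\mathcal L$.*

*Proof.* By (10), the latter law is a Gaussian mixture with covariance $C_{\rm c}+T\operatorname{Cov}(\mu_{\Lambda_x,Z})T^T$. Appendix A compares it with the posterior. ∎

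### B. The Universal Law

The lattices of covolume one in $\mathbb R^K$ carry a unique $SL_K(\mathbb R)$-invariant probability law, the Haar law. Let $\Gamma$ have this law, and define
$$F_K(\nu)\,I=\mathbb E\,Q(\nu^{-1/K}\Gamma),\qquad \Psi_K(\nu)=\mathbb E\,\Psi(\nu^{-1/K}\Gamma).\tag{13}$$
The first expectation is a multiple of $I$ by rotation invariance.

Both integrands are bounded and continuous in $(\nu,\Gamma)$, and they extend continuously to $\nu\in[0,\infty]$. Indeed, as $\nu\to0$ the law $\mu$ concentrates at $0$. As $\nu\to\infty$ it converges, with its moments, to $\mathcal N(Z,I)$ by Riemann summation. Thus $F_K(0)=\Psi_K(\infty)=0$ and $F_K(\infty)=\Psi_K(0)=1$. Also $F_K(\nu)>0$ for $\nu>0$.

We now choose $S$. Complete $U$ by coordinate vectors, one of them rescaled, to a matrix of determinant one, and let $A$ be its inverse. Then $A$ is analytic in the bearings and $AU=[I_2,0]^T$. With $G=\operatorname{diag}(g^{-1}I_2,I_{K-2})$, a solution of (9) is
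$$S=\frac{2\pi}{\delta}B^{-1/2}GA,\qquad B=\operatorname{diag}(2\gamma C_{\rm nc},0)+GA\,\frac{\Sigma}{\delta^2}\,A^TG.\tag{14}$$

It suffices to prove each limit statement along subsequences. We therefore assume throughout that $\Sigma/\delta^2$ converges, and that $\kappa$ and $R$ converge in $[0,\infty]$. Then $B$ converges uniformly to a positive definite block diagonal matrix with upper block $2\gamma C_{\rm nc}$, a matrix that does not depend on $q$. By (11),
$$C_{\rm nc}^{-1/2}T\to[I_2,0]\quad\text{uniformly}.\tag{15}$$

**Proposition 2.** *For every fixed admissible layout, $(x,\nu(x)^{1/K}\Lambda_x)$ converges in law to $(x,\Gamma)$, where $\Gamma$ is Haar distributed and independent of $x$.*

The proof is in Appendix B.

**Theorem 3.** *Assume (2) and (3). For every fixed admissible layout,*
$$\mathrm{MMSE}=\mathbb E\operatorname{tr}\big[(1-F_K(\nu))\,C_{\rm c}+F_K(\nu)\,C_{\rm nc}\big]+o(1/\gamma),\tag{16}$$
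*and for every $b>0$,*
$$\sup_{\hat X}\mathcal P_b(\hat X)=(1-e^{-b^2/2})\,\mathbb E\,\Psi_K(\nu)+o(1).\tag{17}$$
*The MLE attains (17).*

*Proof.* The functions $\sqrt\gamma\,T$ and $\nu/\kappa$ converge uniformly in $x$. Proposition 2 and the continuity of $Q$ give
$$\mathbb E\operatorname{tr}[TQ(\Lambda_x)T^T]=\mathbb E[F_K(\nu)\operatorname{tr}TT^T]+o(1/\gamma).$$
Together with (11) and (12), this is (16).

For (17), note that $J_{\rm c}$ varies by a factor $1+o(1)$ over the bulk of the posterior. By Proposition 1, it suffices to find the largest mass that the mixture (10) gives to a $J_{\rm c}$-ellipse of radius $b$. By Skorokhod's representation, we may take the convergence in Proposition 2 to be almost sure. The singular values of $J_{\rm c}^{1/2}C_{\rm nc}^{1/2}$ are of order $g\to\infty$. There are three cases.

*The limit of $\kappa$ is finite and positive.* A Haar lattice almost surely has no nonzero vector whose first two coordinates vanish. By (15), the centers of the mixture components therefore move infinitely far apart in the $J_{\rm c}$-norm, while their weights converge in $\ell^1$. The largest mass is asymptotically $(1-e^{-b^2/2})\max_v\mu_{\Lambda_x,Z}(v)$. Averaging gives (17).

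The maximizer of the likelihood lies within $o(1)$, in the $J_{\rm c}$-norm, of the center of the heaviest component. So the MLE succeeds asymptotically when $0$ is nearest to $Z$ and $|\Delta_0|_{J_{\rm c}}<b$. These events are independent given $x$.

*The limit is zero.* The terms $v\ne0$ in (10) sum to $o(1)$ uniformly in $\Delta$ and carry mass $o(1)$. The same conclusions follow.

*The limit is infinite.* Under $\mu_{\Lambda_x,Z}$, the vector $C_{\rm nc}^{-1/2}Tv$ converges to a nondegenerate Gaussian. On this scale the ellipse has diameter $O(1/g)$, so its largest mass tends to zero. ∎

### C. Discussion

- **The threshold.** For $\sigma=0$, $\kappa\asymp q^2\gamma^{-K/2}$. If $\gamma\ll q^{4/K}$, the MMSE is asymptotic to the *non-coherent* CRLB, constant included. If $\gamma\gg q^{4/K}$, the MLE is asymptotically normal with the coherent CRLB as covariance.

- **Sum versus product.** The exponent depends on $M+N$. In [1], an $M\times N$ system with $M,N\ge3$ has half the CRLB of a $1\times MN$ system. For $q^{4/(MN-1)}\ll\gamma\ll q^{4/(M+N-2)}$, however, the second system has its full coherency gain and the first has none.

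- **Phase errors.** The gain $g$ is realized if $\delta\ll g^{-2/K}$ and lost entirely if $\delta\gg g^{-2/K}$.

- **Many sensors.** Let $V_K$ be the volume of the unit ball. The standard bounds of lattice coding [14] give
$$1-\mathbb E\min(1,\nu V_K|Z|^K)\le\Psi_K(\nu)\le\Pr\{\nu V_K|Z|^K\le1\}.\tag{18}$$
The first follows from Siegel's mean value formula [19]. The second compares the Voronoi cell with a ball of equal volume. For large $K$, both pass from one to zero at $2\pi e\,\nu^{2/K}=1$. With (7), this is a closed-form design rule.

## IV. Effect of Sensor Locations

### A. Randomly Perturbed Layouts

When $\kappa\to0$, large errors are rare. Each is about $g$ times larger than a typical error, so they may still dominate the MMSE. The remainder in (16) is too coarse to decide this.

A *random layout* is one where $(P_1,\dots,P_n)$ is independent of $x$ and has a fixed continuous density, supported on a compact set of admissible layouts. The support may be an arbitrarily small neighborhood of a given layout. The estimator knows the layout, and expectations now include it.

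**Theorem 4.** *Assume (2) and (3), and either $M+N\ge7$ or $\gamma=o(q^2)$. For a random layout,*
$$\mathrm{MMSE}=(1+o(1))\,\mathbb E\operatorname{tr}\big[(1-F_K(\nu))\,C_{\rm c}+F_K(\nu)\,C_{\rm nc}\big].\tag{19}$$
*Moreover, with $\zeta$ the Riemann zeta function,*
$$\lim_{\nu\to0}\frac{F_K(\nu)}{\nu}=\lambda_K:=\frac1{2K\zeta(K)}\int_{\mathbb R^K}\operatorname{tr}Q(\mathbb Zv)\,dv\in(0,\infty).\tag{20}$$

*Proof.* If $\kappa$ has a positive limit, the right side of (19) is of order $1/\gamma$. By (12), $\gamma\cdot\mathrm{MMSE}$ is bounded uniformly in the layout. So (19) follows from (16) by dominated convergence.

Let $\kappa\to0$. Appendix C proves (20) and the bound $\mathbb E\operatorname{tr}Q(\Lambda_x)\lesssim\kappa$. When $R\to\infty$, it also proves
$$\mathbb E\operatorname{tr}[TQ(\Lambda_x)T^T]=\lambda_K\,\mathbb E[\nu\operatorname{tr}TT^T]+o(\kappa/\gamma).\tag{21}$$
Then (11), (12) and (20) give (19).

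If $R$ stays bounded, the hypothesis forces $K\ge5$. Hence $\kappa g^2=R^Kg^{4-K}\to0$. The ambiguity terms in (12) and (19) are both $O(\kappa/\gamma)$, which is negligible beside $\operatorname{tr}C_{\rm c}$. ∎

For $\sigma=0$ and $M+N\ge7$, the theorem gives three regimes:
$$\mathrm{MMSE}\sim\begin{cases}\mathbb E\operatorname{tr}C_{\rm nc}\asymp\gamma^{-1},&\gamma\ll q^{4/K},\\[2pt]\lambda_K\,\mathbb E[\nu\operatorname{tr}C_{\rm nc}]\asymp q^2\gamma^{-1-K/2},&q^{4/K}\ll\gamma\ll q^{8/K},\\[2pt]\mathbb E\operatorname{tr}C_{\rm c}\asymp q^{-2}\gamma^{-1},&\gamma\gg q^{8/K}.\end{cases}\tag{22}$$

### B. Tuned Layouts and Short Ranges

One might hope to lower the first threshold by adapting the layout to the carrier, or by exploiting wavefront curvature. Neither changes its order.

**Theorem 5.** *Assume only (2).*

*(i) Let the layout depend on $q$ in any way, within a compact set of admissible layouts. Then every estimator satisfies $\mathcal P_b\lesssim b^2/\kappa+o(1)$.*

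*(ii) For a random layout with $\kappa\to0$, $J_{\rm c}^{1/2}(\hat X_{\rm ML}-X)$ converges in law to $\mathcal N(0,I_2)$.*

The proof is in Appendix D.

### C. Discussion

- **An optimal carrier.** In the middle regime of (22), raising the carrier frequency increases the error. At a given SNR, the best choice is $q\asymp\gamma^{K/8}$, and it yields $\mathrm{MMSE}\asymp\gamma^{-(M+N+2)/4}$.

- **Geometry.** The layout enters (16), (17) and (19) only through the two CRLB matrices. Over a fixed region, no further design of the sidelobe pattern changes these limits.

- **Theorem 4 fails for some fixed layouts.** Suppose $p(x_0)>0$ and the range of $U(x_0)$ contains a nonzero integer vector $m$. This holds when all $u_i(x_0)$ are rational, and so for a dense set of layouts. Take $\sigma=0$ and $q^{8/K}\ll\gamma\ll q^2$. For $|x-x_0|\le\delta$, (11) and (14) show that $v=Sm$ satisfies $|Tv|\asymp1/q$ and $|v|\lesssim1/R+|x-x_0|/\delta$. Also $Q(\Lambda_x)\succeq Q(\mathbb Zv)\succeq c\,vv^T/|v|^2$. Integrating in (12) gives $\mathrm{MMSE}\gtrsim q^{-2}\delta^2\log R$, an unbounded multiple of the coherent CRLB.

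## V. Conclusions

The coherency gain of a distributed MIMO radar is governed by the ambiguity density (7). The optimal error interpolates between the two bounds of [1] by a law that does not depend on the layout. Without phase errors, the gain is realized with high probability above an SNR of order $(f_c/\beta)^{4/(M+N-2)}$. For perturbed layouts with at least seven sensors, it is realized in mean square above the square of that level.

The results are asymptotic and give no rate of convergence. They concern one target in the plane and ideally orthogonal waveforms. When (3) fails, we have found the order of the first threshold, but not the shape of the transition.

## Appendix A. Derivation of the Likelihood in (8) and of Proposition 1

Put $L=\log q$. All estimates are uniform over compact sets of admissible layouts.

*Free phases.* The phase of path $(\ell,k)$ in (1) can be written as $\theta_0+\theta_k+\theta_\ell$, with $\theta_1=\theta_{M+1}=0$. The phase $\theta_0$ is uniform and independent of $X$ and $\psi$. The other $K$ phases form the vector $qEd(X)+E\psi$.

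At first, treat the position and these $K+1$ phases as unrelated parameters. Let $\xi\in\mathbb R^2\times[-\pi,\pi)^{K+1}$ be the offset of a candidate from the truth, with position part $\Delta$. Let $\sqrt\gamma\,e(\xi)$ be the resulting change in the noiseless signals. The log-likelihood ratio is
$$2\sqrt\gamma\operatorname{Re}\langle w,e(\xi)\rangle-\gamma\|e(\xi)\|^2.\tag{23}$$

The delay map is injective on $\Omega$ and has a differential of full rank. So some delay changes by at least $c|\Delta|$. The autocorrelation of $s_k$ at lag $\tau$ has modulus at most $1-c\min(1,\tau^2)$. Hence $\|e\|\gtrsim\min(1,|\Delta|)$. A pure phase offset gives $\|e\|\asymp|\xi|$, and the position offset changes $e$ by $O(|\Delta|)$. Together these give
$$\|e(\xi)\|\gtrsim\min(1,|\xi|).$$

For $i=0,1,2$, the process $\tau\mapsto\langle w_{\ell k},s_k^{(i)}(\cdot-\tau)\rangle$ is stationary, Gaussian and mean square differentiable. Its supremum on a unit interval has Gaussian tails. Outside an event of probability $O(e^{-cL^2})$, all these processes are therefore bounded by $L$ over the possible delays. We also exclude $|\psi|>L\sigma$, and call what remains the *good event*.

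On the good event, $|\langle w,e(\xi)\rangle|\lesssim L\min(1,|\xi|)$. So (23) is at most $-cL^4$ for $|\xi|>L^2/\sqrt\gamma$. For smaller $\xi$, Taylor expansion shows that (23) equals
$$\tfrac12|\xi_0|_J^2-\tfrac12|\xi-\xi_0|_J^2+O(L^6/\sqrt\gamma).$$
Here $J$ is the Fisher matrix and $J\xi_0$ is the score. Thus $\xi_0\sim\mathcal N(0,J^{-1})$, and $|\xi_0|_J\lesssim L$ on the good event.

Because the waveforms have zero mean frequency, $J$ is block diagonal, with position block $J_{\rm nc}$. The phase block is that of an additive two-way table with noise variance $1/(2\gamma)$. Its row and column contrasts have the covariance (4) with $\sigma=0$.

The likelihood is therefore proportional to $1+o(1)$ times a Gaussian, periodized in the phases, plus $O(e^{-cL^4})$. Average it over the candidate values of $\theta_0$ and $\psi$. This marginalizes the Gaussian and adds $\sigma^2EE^T$ to its covariance. Renormalizing costs a power of $q$, which the additive error absorbs. We obtain
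$$(1+o(1))\,e^{-\frac12|\Delta-Y|^2_{J_{\rm nc}}}\sum_{m\in\mathbb Z^K}e^{-\frac12|\varphi-2\pi m-\eta|^2_{\Sigma^{-1}}}+O(e^{-cL^4}).\tag{24}$$
Here $\varphi$ is the offset of the $K$ nominal phases. The vector $Y$ is the position part of $\xi_0$, and $\eta$ is $E\psi$ plus the corresponding $K$ coordinates of $\xi_0$.

*Linearization.* In the actual model,
$$\varphi=\Phi(\Delta):=qE\big(d(X+\Delta)-d(X)\big)=qU\Delta+O(q|\Delta|^2/D).$$
So far (3) has not been used. Under (3), for $|\Delta|\le L^2/\sqrt\gamma$, the remainder has $\Sigma^{-1}$-norm $O(L^4q^{-\varepsilon})$. Dropping it multiplies each term with $|\varphi-2\pi m-\eta|_{\Sigma^{-1}}\le L^2$ by $1+o(1)$. The other terms, and all larger $\Delta$, contribute $O(e^{-cL^4})$. This proves (8).

*The posterior.* Call $x$ *regular* if $\sqrt{p(x)}\ge L^3/(D\sqrt\gamma)$. For regular $x$, the prior is constant up to a factor $1+o(1)$ on $|\Delta|\le L^2/\sqrt\gamma$.

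On the good event, $\mathcal L\ge e^{-O(L^2)}$ on a disc of radius $q^{-O(1)}$ about $0$. Also $\mathcal L\lesssim e^{-c\gamma|\Delta|^2}$ for $|\Delta|>L^2/\sqrt\gamma$, and $D\Omega$ has diameter polynomial in $q$. So, for regular $x$, the posterior density is $(1+o(1))\mathcal L/\int\mathcal L$ plus an error whose absolute integral against $1+|\Delta|^2$ is $O(e^{-cL^4})$.

This gives the claim on total variation. The trace of a covariance is half the mean square distance between two independent samples. Hence the two traces also agree up to a factor $1+o(1)$.

It remains to show that the exceptional events contribute $o(1/(\gamma q^2))$ to both sides of (12). Irregular $x$ have probability $O(L^6/(D^2\gamma))=O(L^6q^{-2-2\varepsilon})$. For those with $p(x)\ge e^{-L^2}$, the bounds above give a posterior second moment $O(L^4/\gamma)$ on the good event. The matrix in (12) is always at most $C_{\rm nc}$.

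The remaining events have probability $O(e^{-cL^2})$. On them the posterior variance is $O(D^2)$, while $\operatorname{tr}\operatorname{Cov}(\mu_{\Lambda,Z})\le\mathbb E[|Z|^2\mid Z\bmod\Lambda]$ has a bounded second moment. They are negligible as well. ∎

## Appendix B. Proof of Proposition 2

Let $\mathsf G=SL_K(\mathbb R)$ and $\mathsf a_t=\operatorname{diag}(t^{2-K}I_2,t^2I_{K-2})$. Let $\mathsf P$ be the stabilizer of the plane $V_0=\mathbb R^2\times\{0\}$. We use the following case of [16, Theorem 1.3 in the arXiv version].

*Let $A:I\to\mathsf G$ be analytic on a compact interval. Assume:*

*(a) the planes $A(s)^{-1}V_0$ do not all lie in one proper Schubert variety of the Grassmannian;*

*(b) $A(I)\not\subset\mathsf P\mathsf Fh$ whenever $h\in\mathsf G$ and $\mathsf F\supset\{\mathsf a_t\}$ is a proper algebraic subgroup whose orbit $\mathsf Fh\mathbb Z^K$ is closed and has a finite invariant measure.*

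*Then, for $s$ uniform on $I$, the lattice $\mathsf a_tA(s)\mathbb Z^K$ converges to the Haar law as $t\to\infty$.*

*Independence of the minors.* Choose a unit vector $e$ on which the $P_i$ have distinct projections. Consider a segment $x=x_0+se$ in $\Omega$ whose line avoids all the $P_i$. On it,
$$|x-P_i|=\sqrt{(s-\alpha_i)^2+h_i^2},$$
with the $\alpha_i$ distinct and $h_i\ne0$. Moreover,
$$\det(u_i,u_{i'})=\frac{\det(x-P_i,\,x-P_{i'})}{|x-P_i|\,|x-P_{i'}|},$$
and the numerator is a nonzero affine function of $s$.

Suppose these functions, for $i<i'$, satisfy a linear relation. Analytic continuation around the branch point $\alpha_i+jh_i$ changes the sign of $|x-P_i|$ and of no other distance. The relation therefore persists when its $(i,i')$ term is multiplied by $\epsilon_i\epsilon_{i'}$, for any signs $\epsilon_1,\dots,\epsilon_n$. These products are distinct characters of $\{\pm1\}^n$, so every coefficient vanishes.

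Since $E$ is onto, so is $\wedge^2E$. Hence the $2\times2$ minors of $U$ are also linearly independent. The plane $A^{-1}V_0$ is the range of $U$, so its Plücker vectors along the segment span $\wedge^2\mathbb R^K$.

*Condition (a).* Every proper Schubert variety lies in a hyperplane of the Plücker embedding, so (a) holds.

*Condition (b).* Split the Lie algebra of $\mathsf F$ as $\mathfrak f_-\oplus\mathfrak f_0\oplus\mathfrak f_+$, according to the eigenvalues $t^{-K},1,t^K$ of $\operatorname{Ad}\mathsf a_t$. The group $\mathsf F$ contains a lattice, so it is unimodular and $\dim\mathfrak f_+=\dim\mathfrak f_-$. The two full off-diagonal blocks generate $\mathfrak{sl}_K$, and $\mathsf F$ is proper. Therefore $\dim\mathfrak f_+<2(K-2)$.

Let $\omega$ be the Plücker vector of $V_0$. The algebra $\mathfrak f_-\oplus\mathfrak f_0$ preserves its line. So the span of $\omega$, $\mathfrak f_+\omega$ and $\mathfrak f_+\mathfrak f_+\omega$ is invariant under the identity component of $\mathsf F$. This span is a proper subspace, because the middle weight space of $\wedge^2\mathbb R^K$ has dimension $2(K-2)$.

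If $A(I)\subset\mathsf P\mathsf Fh$, the Plücker vectors are multiples of points of $h^{-1}\mathsf F\omega$. As $\mathsf F$ has finitely many components, they lie in finitely many proper subspaces. By analyticity they lie in one of them, a contradiction.

*Conclusion.* Take $t=g^{1/K}$, so that $\mathsf a_t=g^{2/K}G$. By Fubini's theorem, $\mathsf a_tA(x)\mathbb Z^K$ equidistributes for $x$ uniform on any rectangle in $\{p>0\}$ with a side parallel to $e$. The indicators of such rectangles span a dense subspace of $L^1(\{p>0\})$. Hence $(x,\mathsf a_tA(x)\mathbb Z^K)$ converges in law to $(x,\Gamma)$.

By (14), $\nu^{1/K}\Lambda_x$ is the image of this lattice under $(\det B)^{1/(2K)}B^{-1/2}\in\mathsf G$. That matrix converges uniformly to a continuous function of $x$. The invariance of the Haar law completes the proof. ∎

## Appendix C. Derivation of (20) and (21)

The layout is random and $\kappa\to0$. The matrices $U,A,B,S,T$ depend on the geometry only through the bearing vector $\phi$. This vector has a continuous density, compactly supported in the set of distinct bearings.

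Let $A_1$ denote the first two rows of $A$, and $A_2$ the remaining rows. The kernel of $A_2$ is the range of $U$, and
$$Sm=2\pi B^{-1/2}\,(A_1m/R,\ A_2m/\delta).\tag{25}$$
Let $\Xi_\rho$ be the number of nonzero vectors of $\Lambda_x$ of length at most $\rho$. Let $\mathcal E_\rho$ be the event that two of them are linearly independent.

### 1) An upper bound on the number of short vectors

The map $(\phi,y)\mapsto U(\phi)y\in\mathbb R^K$ is a submersion for $y\ne0$. To see this, let $\xi$ be orthogonal to the range of its differential, and put $\alpha=E^T\xi$. Then $\sum\alpha_i=0$. Differentiating in $y$ gives $\sum\alpha_iu_i=0$. Differentiating in $\phi_i$ gives $\alpha_i=0$ unless $u_i$ is parallel to $y$. At most two of the $u_i$ are parallel to $y$, and two such vectors are opposite. Hence $\alpha=0$, and so $\xi=0$.

For a unit vector $w$ and $s\le1/4$, the set $\{(\phi,y):|Uy-w|\le2s\}$ therefore has measure $O(s^K)$. If $w$ is within $s$ of the range of $U(\phi)$, the section of this set over $\phi$ has area at least $cs^2$. Thus, for all $s>0$,
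$$\Pr\{\operatorname{dist}(w,\operatorname{range}U)\le s\}\lesssim s^{K-2}.\tag{26}$$
By (25), $|Sm|\le\rho$ forces $|m|\lesssim\rho R$, and has probability $O((\rho\delta/|m|)^{K-2})$. Summing over $m\ne0$ gives
$$\mathbb E\,\Xi_\rho\lesssim\kappa\rho^K\qquad\text{for all }\rho>0.\tag{27}$$

### 2) The exact first moment

In this step and the next, $R\to\infty$. We claim that, for continuous $f(\phi,v)$ with compact support,
$$\mathbb E\sum_{v\in\Lambda_x\text{ primitive}}f(\phi,v)=\frac1{\zeta(K)}\,\mathbb E\Big[\nu\int f(\phi,v)\,dv\Big]+o(\kappa).\tag{28}$$

Put $I(w)=g^{K-2}\,\mathbb Ef(\phi,RSw)$. The left side of (28) is $g^{2-K}\sum I(m/R)$, summed over primitive $m$. By (25) and (26), $I$ is supported in a fixed ball and $|I(w)|\lesssim|w|^{2-K}$.

For $w\ne0$, the map $\phi\mapsto A_2w$ is a submersion at its zeros. Indeed, at $w=Uy$ its differential is $-A_2(\partial_\phi U)y$, which is onto by Step 1. Use $A_2w$ as $K-2$ of the local coordinates for $\phi$, and rescale them by $g$. This shows that $I$ converges locally uniformly on $w\ne0$ to a continuous function.

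Primitive vectors have density $1/\zeta(K)$ in dilates of any box. The region $|w|\le\epsilon$ contributes $O(\epsilon^2)$ both to $\int I$ and to its Riemann sum. Hence
$$\sum I(m/R)=R^K\Big(\zeta(K)^{-1}\int I+o(1)\Big).$$
Since $\det S=1/\nu$ and $g^{2-K}R^K=\kappa$, this is (28).

### 3) Two independent short vectors are negligible

We prove that, for fixed $\rho$,
$$\Pr(\mathcal E_\rho)=o(\kappa).\tag{29}$$
On $\mathcal E_\rho$ there are a primitive $m$ and an integer vector $m'\notin\mathbb Rm$ with $|Sm|,|Sm'|\le\rho$. Put $y_m=A_1m/R$. Then $|y_m|\lesssim1$ and $|Uy_m-m/R|\lesssim1/g$.

*Degenerate cases.* Let $d=K-1$ and fix $\epsilon>0$. We discard three cases.

(i) $|m|<\epsilon R$. By Step 1, this has probability $O(\epsilon^2\kappa)$.

(ii) $|m|\ge\epsilon R$, and $m$ is orthogonal to a primitive integer vector $l$ with $|l|\le\epsilon R^{1/d}$. The lattice $l^\perp\cap\mathbb Z^K$ has covolume $|l|$ and contains $d$ independent vectors of length $O(|l|)$. So it has $O(R^d/|l|)$ points of length $O(R)$. Summing over $l$ gives $O(\epsilon^dR^K)$ choices of $m$. Each has probability $O((\epsilon g)^{2-K})$, for a total of $O(\epsilon\kappa)$.

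(iii) Two of the numbers $|y_m|^2,(u_1^Ty_m)^2,\dots,(u_n^Ty_m)^2$ differ by less than $\epsilon$. Exact coincidence defines a null set of pairs $(\phi,y)$. By (28), the upper limit of this probability divided by $\kappa$ tends to zero with $\epsilon$.

It now suffices to show that each remaining $m$ has probability $o(g^{2-K})$, uniformly, since there are $O(R^K)$ of them. From here on, constants may depend on $\epsilon$.

*A motion that preserves the first vector.* The pair $(\phi,y_m)$ lies in a fixed compact set. Near each point of this set, the quantities
$$a_i=u_i^Ty\quad(1\le i\le n),\qquad z=|y|^2,\qquad\arg y$$
are smooth coordinates for $(\phi,y)$. Cover the set by finitely many small open boxes in these coordinates. In each box, $Uy=Ea$ does not depend on $z$. The range of $U$ is spanned by $Ea$ and $E\chi(z)$, where
$$\chi_i(z)=u_i^Ty^\perp=\pm\sqrt{z-a_i^2}$$
with fixed signs. These two spanning vectors are uniformly independent.

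Replace each pair $(\phi,y_m)$ in our event by all $(\phi,y)$ with $|y-y_m|\le1/g$. The probability of the event is at most $O(g^2)$ times the measure of the resulting set. On that set $|Ea-m/R|\lesssim1/g$, which confines $a$ to a set of measure $O(g^{-K})$. It therefore suffices to show that, for each such $a$, the values of $z$ for which $m'$ exists have measure $o(1)$, uniformly.

Let $\Pi$ be the orthogonal projection onto $m^\perp$, and put $h(z)=\Pi E\chi(z)$. Then $|h|\asymp1$ and $|\Pi Ea|\lesssim1/g$. By (25),
$$m'=c_1Ea+c_2E\chi(z)+O(\delta),\qquad |c_1|+|c_2|\lesssim R.$$
Thus $0\ne\Pi m'=c_2h(z)+O(\delta)$.

Let $H(z)$ be $g^{1/d}$ times the linear map of $m^\perp$ that divides $h(z)$ by $g$ and fixes its orthogonal complement. Put $\Gamma_m=|m|^{1/d}\,\Pi\mathbb Z^K$. Then $\det H=1$ and $\Gamma_m$ has covolume one. The lattice $H(z)\Gamma_m$ has a nonzero vector of length
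$$O\big(\delta(gR)^{1/d}\big)=O(\kappa^{1/d}).\tag{30}$$

*Non-divergence.* A function $f$ is $(C,\alpha)$-*good* on an interval if, on each subinterval $I'$ and for each $s>0$, the set where $|f|<s\sup_{I'}|f|$ has measure at most $Cs^\alpha|I'|$. Theorem 5.2 of [17] gives the following statement.

*Suppose that, for every primitive sublattice of $\Gamma_m$, the covolume of its image under $H(z)$ is $(C,\alpha)$-good on the $3^d$-fold dilate of an interval $I_0$, and has supremum at least $c$ on $I_0$. Then the set of $z\in I_0$ where $H(z)\Gamma_m$ has a nonzero vector shorter than $s$ has measure $O(s^\alpha|I_0|)$. The constant depends only on $d,C,\alpha,c$.*

We verify the two hypotheses. Let a sublattice of rank $r$ be represented by the $r$-vector $\omega$. The covolume of its image is
$$|H(z)\omega|\asymp g^{r/d}\max\big(|\omega|/g,\ |h(z)\wedge\omega|\big).\tag{31}$$
The coordinates of $h\wedge\omega$ are linear combinations of the $\chi_i$. The Wronskian of the $\chi_i$ is a nonzero constant times $\prod\chi_i$ times the Vandermonde determinant of the distinct numbers $(z-a_i^2)^{-1}$. So it is bounded away from zero.

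The combinations with unit coefficient vector, as $a$ ranges over a closed box, thus form a compact family in $C^n$ whose derivatives of order at most $n$ never all vanish. By [18, Proposition 3.4], such a family is uniformly good near each point. We take the boxes small enough for this to apply on the dilated intervals. Maxima of good functions, and functions comparable to them, are good [18, Lemma 3.1]. This is the first hypothesis.

The dual of $\Gamma_m$ is $|m|^{-1/d}(m^\perp\cap\mathbb Z^K)$. Since case (ii) was discarded, its nonzero vectors have length at least $c$. By Mahler's criterion the dual, and hence $\Gamma_m$, stays in a compact set of lattices. So $|\omega|\gtrsim1$.

For $r=d$, the covolume (31) equals one. For $r<d$, let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$. Every unit vector of $m^\perp$ is a bounded combination of the $\Pi Ee_i$, so $\max_i|\Pi Ee_i\wedge\omega|\gtrsim|\omega|$. The uniform independence of the $\chi_i$ then gives $\sup_z|h\wedge\omega|\gtrsim1$. This is the second hypothesis.

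The values of $z$ satisfying (30) therefore have measure $O(\kappa^{\alpha/d})=o(1)$. Letting $\epsilon\to0$ proves (29).

### 4) From short vectors to the covariance

For discrete subgroups $\Lambda'\subset\Lambda$, we claim that
$$\operatorname{tr}\big[Q(\Lambda)-Q(\Lambda')\big]\lesssim\sum_{v\in\Lambda\setminus\Lambda'}e^{-|v|^2/20}.\tag{32}$$
Let $\bar v$ be the mean of $\mu_{\Lambda',Z}$. It equals $Z-\mathbb E[Z\mid Z\bmod\Lambda']$, so its fourth moment is bounded. Since $\mu_{\Lambda,Z}\le\mu_{\Lambda',Z}$ on $\Lambda'$,
$$\operatorname{tr}\operatorname{Cov}(\mu_{\Lambda,Z})\le\operatorname{tr}\operatorname{Cov}(\mu_{\Lambda',Z})+\sum_{v\in\Lambda\setminus\Lambda'}|v-\bar v|^2\mu_{\Lambda,Z}(v).$$
Also $\mu_{\Lambda,Z}(v)\le\min(1,e^{Z^Tv-|v|^2/2})\le e^{Z^Tv/2-|v|^2/4}$. This gives $\mathbb E\,\mu_{\Lambda,Z}(v)^2\le e^{-|v|^2/8}$, and the Cauchy–Schwarz inequality yields (32).

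With $\Lambda'=\{0\}$, (32) and (27) give $\mathbb E\operatorname{tr}Q(\Lambda_x)\lesssim\kappa$, whether or not $R\to\infty$. Inequality (32) also shows that $Q(\mathbb Zv)$ has Gaussian decay in $v$, so $\lambda_K$ is finite.

Now let $R\to\infty$, and let $\Lambda'$ be generated by the vectors of $\Lambda_x$ of length at most $\rho$. By (27) and (32), replacing $Q(\Lambda_x)$ by $Q(\Lambda')$ costs $O(\kappa e^{-c\rho^2})$ in mean. Outside $\mathcal E_\rho$,
$$Q(\Lambda')=\frac12\sum_{v\text{ primitive},\ |v|\le\rho}Q(\mathbb Zv).\tag{33}$$
On $\mathcal E_\rho$, both sides of (33) have norm at most $\Xi_\rho$.

For large $q$, the covolume $1/\nu$ exceeds $\rho^K$, so the short vectors lie in a hyperplane. A packing argument gives $\Xi_\rho\lesssim(\rho/s_{\min})^{K-1}$, where $s_{\min}$ is the length of the shortest nonzero vector. By (27), $\Pr\{s_{\min}\le s\}\lesssim\kappa s^K$. For fixed $\rho$ and every $s>0$, it follows that
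$$\mathbb E[\Xi_\rho\mathbf 1_{\mathcal E_\rho}]\lesssim\kappa s+s^{1-K}\Pr(\mathcal E_\rho).$$
By (29), the left side is $o(\kappa)$.

Apply (28) to $f=\tfrac12\gamma\operatorname{tr}[TQ(\mathbb Zv)T^T]$. This is allowed because $\sqrt\gamma\,T$ converges uniformly, and (27) controls the regions of small and large $v$. By rotation invariance, $\int Q(\mathbb Zv)\,dv=2\zeta(K)\lambda_KI$. Letting $\rho\to\infty$ gives (21).

Finally, consider the Haar lattice $\nu^{-1/K}\Gamma$. By Siegel's formula [19], its nonzero vectors have intensity $\nu$ and its primitive vectors have intensity $\nu/\zeta(K)$. For $K\ge3$, its linearly independent pairs have intensity $\nu^2$ [20]. So (27)–(29) hold with $\kappa=\nu$, and the same argument gives (20). ∎

## Appendix D. Proof of Theorem 5

Formula (24) holds without (3), and $x$ is still regular with probability $1-o(1)$.

*(i)* Let $f(X,r)$ be the joint density of the position and the data. Let $f_0(r)$ be the density of the data when the $K$ nominal phases are instead uniform and independent of $X$. In the normalization of (24), on the good event and for regular $x$,
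$$f(X,r)\lesssim D^{-2}p(x),\qquad f_0(r)\gtrsim D^{-2}p(x)\,\gamma^{-1}\delta^K.$$
So $f\lesssim\gamma\delta^{-K}f_0$ with probability $1-o(1)$.

Success requires $X$ to lie in a disc about $\hat X(r)$ of area $O(b^2/(\gamma g^2))$. Integrating $\gamma\delta^{-K}f_0(r)$ over this disc and over $r$ gives $O(b^2/\kappa)$.

*(ii)* Since $\kappa\to0$, also $\delta\to0$. Fix $\rho$, and consider the event that
$$|\Phi(\Delta)-2\pi m|\le\rho\delta\quad\text{for some }m\ne0\text{ and }|\Delta|\le\rho/\sqrt\gamma.\tag{34}$$
In this range $|\Phi(\Delta)|\asymp q|\Delta|$. Hence $|m|\lesssim\rho R$, and $\Delta=2\pi|m|y/q$ with $|y|\asymp1$.

Hold $x$ and the sensor ranges fixed. Because $|m|/(qD)\to0$, the map
$$(\phi,y)\mapsto\frac{\Phi(2\pi|m|y/q)}{2\pi|m|}$$
converges to $Uy$ in $C^2$, uniformly in $m$. It is therefore a uniform submersion. The joint density of $x$, the ranges and the bearings is bounded and compactly supported. So the proof of (26)–(27) applies, and (34) has probability $O(\kappa\rho^K)$.

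Let $\rho\to\infty$ slowly. With probability $1-o(1)$, the terms $m\ne0$ of (24) then contribute $o(1)$, uniformly in $\Delta$.

For the term $m=0$, use $\Phi(\Delta)=qU\Delta+o(q|\Delta|)$ on $|\Delta|\le L^2/\sqrt\gamma$. Replacing $\Phi(\Delta)$ by $qU\Delta$ changes the exponent by $o(1)$ where $|\Delta|_{J_{\rm c}}$ is bounded. Both versions of the term are small where that norm is large. The likelihood is therefore proportional to
$$\exp\big\{-\tfrac12|Z|^2-\tfrac12|\Delta-\Delta_0|_{J_{\rm c}}^2\big\}+o(1),$$
uniformly and in probability. Its maximizer is within $o(1)$ of $\Delta_0\sim\mathcal N(0,C_{\rm c})$ in the $J_{\rm c}$-norm. ∎
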